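# The genus expansion of convex multi-matrix models from one geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Maurel-Segala's theorem: the free energy, its derivatives and the moments of a small convex perturbation of independent GUE matrices expand to all orders in $N^{-2}$, with coefficients that count maps. The loop equations for products of traces are linear. In a norm with Catalan weights they contract by a factor $3/4$ up to degrees of order $N^{2/5}$. Iterating them $N^{1/3}$ times gives all orders at once. The proof uses no concentration of measure, no central limit theorem and no induction on the genus.

## 1. Introduction

### 1.1 The theorem

Fix words $q_1,\dots,q_n$ of length at most $D$, where $D\ge1$, in noncommuting letters $X_1,\dots,X_m$. For $t\in\mathbb C^n$ put $V_t=\sum_a t_aq_a$ and $|t|=\max_a|t_a|$. We evaluate words on tuples $X=(X_1,\dots,X_m)$ of Hermitian $N\times N$ matrices, and write $\operatorname{tr}=\frac1N\operatorname{Tr}$ and $|X|^2=\sum_i\operatorname{Tr}X_i^2$.

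For $c>0$, call $V_t$ *$c$-convex* if $\operatorname{Tr}V_t(X)+\frac{1-c}2|X|^2$ is real and convex for every $N$. The condition weakens as $c$ decreases, so we assume $c\le1$ without loss of generality. Set
$$R=\frac{6\sqrt m}{c},\qquad \eta=\frac1{4nD(4R)^D},\qquad \mathcal B=\{t:\ |t|\le\eta,\ V_t\text{ is $c$-convex}\}.$$

Let $\mathbb E_0$ be expectation for the GUE density, proportional to $e^{-N|X|^2/2}$. For $t\in\mathcal B$ let
$$Z_N(t)=\mathbb E_0\,e^{-N\operatorname{Tr}V_t},\qquad \mathbb E_tG=\frac{\mathbb E_0[G\,e^{-N\operatorname{Tr}V_t}]}{Z_N(t)},$$
and let $\kappa_t$ denote joint cumulants under $\mathbb E_t$. For a tuple of words $\mathbf P=(P_1,\dots,P_\ell)$ define
$$W_N(\mathbf P;t)=\begin{cases}F_N(t):=N^{-2}\log Z_N(t),&\ell=0,\\[2pt] N^{2\ell-2}\,\kappa_t(\operatorname{tr}P_1,\dots,\operatorname{tr}P_\ell),&\ell\ge1.\end{cases}$$

A *star of type* $X_{i_1}\cdots X_{i_p}$ is a vertex with $p$ cyclically ordered half-edges, coloured $i_1,\dots,i_p$ starting from a distinguished one. A *map* on a nonempty family of labelled stars is a colour-preserving pairing of their half-edges that produces a connected graph. The cyclic orders embed this graph in an oriented surface, with discs as faces. The genus $g$ of the surface is given by Euler's formula $\mathsf v-\mathsf e+\mathsf f=2-2g$. An isolated vertex has one face.

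Let $\mathcal M_g^k(\mathbf P)$ be the number of maps of genus $g$ on stars of types $P_1,\dots,P_\ell$ together with $k_a$ stars of type $q_a$ for each $a$. In multi-index notation, put
$$M_g(\mathbf P;t)=\sum_{k\in\mathbb N^n}\frac{(-t)^k}{k!}\,\mathcal M_g^k(\mathbf P).$$
For $\ell=0$ we write $F^g(t)$ for this series.

> **Theorem.** For all $g,\ell\ge0$ and all words $P_1,\dots,P_\ell$, the series $M_g(\mathbf P;t)$ converges absolutely for $|t|\le\eta$, and
> $$W_N(\mathbf P;t)=\sum_{h=0}^g\frac{M_h(\mathbf P;t)}{N^{2h}}+O(N^{-2g-2})\qquad(N\to\infty),$$
> uniformly in $t\in\mathcal B$.

The case $\ell=0$ is the main theorem of Maurel-Segala [MS, Theorem 1.1], on the free energy. The case $\ell=1$ is his Theorem 1.2, on moments. The definitions give
$$\partial_{t_a}W_N(\mathbf P;t)=-W_N(\mathbf P,q_a;t),\qquad \partial_{t_a}M_g(\mathbf P;t)=-M_g(\mathbf P,q_a;t),\tag{1}$$
where, as in [MS], derivatives of matrix integrals are taken under the integral sign. So taking the $P_r$ among the $q_a$ gives his Theorem 1.3: the expansion of $F_N$ can be differentiated term by term any number of times.

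### 1.2 Previous results

As an identity of formal series, the expansion goes back to 't Hooft [tH] and Brézin, Itzykson, Parisi and Zuber [BIPZ]. For one matrix, Ercolani and McLaughlin [EM] proved the asymptotic expansion by Riemann–Hilbert methods.

For several matrices, Guionnet and Maurel-Segala obtained the leading order [GM1], and then a central limit theorem and the first correction [GM2]. Building on both papers, [MS] reached all orders. That proof centres the traces at their limits, inverts the linearised Schwinger–Dyson operator, and improves concentration estimates by nested inductions. See [G] for an account of this method and [GN] for unitary matrices.

There are two more recent approaches.

- Parraud and Schnelli [PS] obtain expansions to all orders for self-adjoint potentials close to the quadratic one, without convexity but with a cut-off. They use an interpolation between GUE matrices and free semicircular operators.
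- Jekel, Nikitopoulos and Parraud [JNP] treat smooth convex potentials, with a Hessian bound that depends on the order. They use Langevin dynamics, transport maps and spaces of noncommutative smooth functions.

Both cover situations that we do not, and both need substantial machinery.

### 1.3 What is new

The contribution is the proof. The table compares it with the proof in [MS], including the results imported there from [GM1, GM2].

| Task | In [MS] | Here |
|---|---|---|
| Bound the matrices | Brascamp–Lieb type inequalities | One integration by parts in the first row |
| Control fluctuations | Log-Sobolev inequality, concentration, rate of convergence to the planar limit | Not needed |
| Obtain all orders | Approximate inversion, with induction on the order and on the number of traces | One geometric series |
| Identify and bound the coefficients | Recursions for a new class of "minimal maps" | Wick's formula; convergence comes from the same series |
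| Differentiate in $t$ | A further hierarchy and induction | Cumulants are polynomials in moments |

The main point is that the $N^{-2}$ term of the loop equation need not be treated as an error and removed order by order. It can stay inside the contraction until the degree reaches a power of $N$. By that time the remainder is smaller than every power of $1/N$.

The proof also sharpens the statement in [MS], where $\eta$ depends on the genus and on the number of derivatives. Here one explicit $\eta$ serves for all of them.

Several ingredients are borrowed.

- The loop equation is classical. Iterating its linear form for products of traces is the method of Chatterjee [C] in lattice gauge theory. Chatterjee and Jafarov [CJ] took it to all orders by a three-fold induction, with a threshold depending on the order; see also [L].
- Catalan numbers appear as majorants in [GM1] and [C]. A truncation is used to control the merging term at finite $N$ in [CNS].
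- Norm bounds by integration by parts or change of variables appear, under other hypotheses, in [JLS] and [GM3]. I have not seen the first-row argument of Lemma 1 elsewhere.

No result from these papers is used below.

## 2. A moment bound

A *list* $s=(P_1,\dots,P_\ell)$ is a finite sequence of nonempty words. Its degree $\deg s$ is the sum of their lengths. We evaluate it as
$$s(X)=\prod_r\operatorname{tr}P_r(X).$$
The empty list $\mathbf 1$ has value $1$. Any empty word that arises in a list is deleted, which does not change the value.

**Lemma 1.** *If $t\in\mathcal B$ and $\deg s\le2N$, then $|\mathbb E_ts|\le R^{\deg s}$.*

*Proof.* The density of $X$ is proportional to $e^{-NU}$, where $U=\operatorname{Tr}V_t+\frac12|X|^2$ is a polynomial and $U-\frac c2|X|^2$ is convex. In particular the density has Gaussian decay. This justifies all integrations by parts in this paper.

Write $X=X'+Y$, where $X'$ is obtained by setting the first row and column of each $X_i$ to zero. Then $Y$ ranges over a Euclidean space of dimension $m(2N-1)$.

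Every nonempty word in $X'$ has zero first row and column, so its product with any $Y_i$ has trace zero. Hence only the words of length one in $V_t$ contribute to the directional derivative $Y\cdot\nabla U(X')$, and
$$|Y\cdot\nabla U(X')|\le n\eta|Y|\le|Y|.$$
By convexity,
$$Y\cdot\nabla U(X)\ \ge\ Y\cdot\nabla U(X')+c|Y|^2\ \ge\ \frac c2|Y|^2-\frac1{2c}.$$

Put $\mu_p=\mathbb E_t|Y|^{2p}$. The divergence of the vector field $|Y|^{2p}e^{-NU}\,Y$ has integral zero. So for $0\le p<N$,
$$\frac c2\mu_{p+1}-\frac1{2c}\mu_p\ \le\ \mathbb E_t\big[|Y|^{2p}\,Y\cdot\nabla U(X)\big]=\frac{m(2N-1)+2p}{N}\,\mu_p\ \le\ 4m\,\mu_p.$$
Thus $\mu_{p+1}\le9mc^{-2}\mu_p$, and $\mu_N\le(R/2)^{2N}$.

Let $H=\sum_iX_i^2$. Since $H_{11}\le|Y|^2$, unitary invariance gives
$$\mathbb E_t\langle\xi,H\xi\rangle^N\le(R/2)^{2N}$$
for every unit vector $\xi\in\mathbb C^N$. If $u$ is a top unit eigenvector of $H$, then $\langle\xi,H\xi\rangle\ge\|H\|\,|\langle u,\xi\rangle|^2$, where $\|H\|$ is the operator norm. The average of $|\langle u,\xi\rangle|^{2N}$ over the unit sphere is $\binom{2N-1}{N}^{-1}\ge4^{-N}$. Averaging over $\xi$ therefore gives
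$$\mathbb E_t\|H\|^N\le R^{2N}.$$
Finally $\|X_i\|^2\le\|H\|$, so $|s(X)|\le\|H\|^{(\deg s)/2}$. Jensen's inequality completes the proof. ∎

## 3. The loop equation is a contraction

Let $\mathcal A$ be the space of finite linear combinations of lists with coefficients in $\mathbb C[t_1,\dots,t_n,z]$. For $f\in\mathcal A$, let $\deg f$ be the largest degree of a list in $f$, and let $\pi f\in\mathbb C[t,z]$ be the coefficient of $\mathbf 1$. **When evaluating on $N\times N$ matrices, we put $z=N^{-2}$.**

Define a $\mathbb C[t,z]$-linear operator $T$ on $\mathcal A$ by $T\mathbf 1=0$ and, for $s=(X_iP,P_2,\dots,P_\ell)$,
$$\begin{aligned}
Ts={}&\sum_{P=AX_iB}(A,B,P_2,\dots,P_\ell)&&\text{(split)}\\
&-\sum_at_a\sum_{q_a=AX_iB}(PBA,P_2,\dots,P_\ell)&&\text{(attach)}\\
&+z\sum_{r=2}^\ell\ \sum_{P_r=AX_iB}(PBA,P_2,\dots,\widehat{P_r},\dots,P_\ell)&&\text{(merge).}
\end{aligned}$$
A sum over $Q=AX_iB$ runs over the occurrences of $X_i$ in the word $Q$, and the hat denotes omission. Splitting and merging lower the degree by $2$. Attaching raises it by at most $D$.

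We also use the *formal expectation*
$$\langle f\rangle_N=\frac{\mathbb E_0[f\,e^{-N\operatorname{Tr}V_t}]}{\mathbb E_0[e^{-N\operatorname{Tr}V_t}]}\in\mathbb C[[t]],$$
in which the exponentials are expanded in $t$ and integrated term by term.

**Lemma 2.** *For $f\in\mathcal A$, with $z=N^{-2}$,*
$$\mathbb E_tf=\pi f+\mathbb E_t[Tf]\quad(t\in\mathcal B),\qquad\qquad\langle f\rangle_N=\pi f+\langle Tf\rangle_N.$$

*Proof.* Both identities are clear for $f=\mathbf 1$. By linearity, take $f=(X_iP,P_2,\dots,P_\ell)$. Gaussian integration by parts reads
$$\mathbb E_0[(X_i)_{xy}\,G]=\frac1N\,\mathbb E_0\frac{\partial G}{\partial(X_i)_{yx}}.$$
Apply it to $G=\frac1NP_{yx}\,e^{-N\operatorname{Tr}V_t}\prod_{r\ge2}\operatorname{tr}P_r$ and sum over $x,y$. The left side becomes $Z_N(t)\,\mathbb E_tf$. On the right, use
$$\frac{\partial P_{yx}}{\partial(X_i)_{yx}}=\sum_{P=AX_iB}A_{yy}B_{xx},\qquad\frac{\partial\operatorname{Tr}Q}{\partial(X_i)_{yx}}=\sum_{Q=AX_iB}(BA)_{xy}.$$
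Differentiating $P_{yx}$, the exponential and the product gives respectively the split, attach and merge terms of $Z_N(t)\,\mathbb E_t[Tf]$. The same computation holds coefficient by coefficient in $\mathbb C[[t]]$. ∎

For example, at $t=0$ we have $T(X_1^4)=2(X_1^2)+(X_1,X_1)$ and $T^2(X_1^4)=(2+z)\mathbf 1$. This recovers $\mathbb E_0\operatorname{tr}X_1^4=2+N^{-2}$.

Let $C_p=\frac1{p+1}\binom{2p}p$ be the Catalan numbers, and put $w_p=R^pC_p$. The ratio $C_{p+1}/C_p=\frac{4p+2}{p+2}$ lies between $4\frac{(p+1)^2}{(p+2)^2}\ge1$ and $4$. Therefore
$$Rw_p\le w_{p+1}\le4Rw_p,\qquad\frac{(4R)^p}{(p+1)^2}\le w_p\le(4R)^p.\tag{2}$$
Give a list whose words have lengths $p_1,\dots,p_\ell$ the weight $w(s)=\prod_rw_{p_r}\ge R^{\deg s}$. For $\rho>0$, define a norm on $\mathcal A$ by
$$\Big\|\sum_{k,h,s}\lambda_{k,h,s}\,t^kz^hs\Big\|_\rho=\sum_{k,h,s}|\lambda_{k,h,s}|\ \eta^{k_1+\dots+k_n}\rho^h\,w(s).$$
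Lemma 1 gives
$$|\mathbb E_tf|\le\|f\|_\rho\qquad\text{if }t\in\mathcal B,\quad\deg f\le2N,\quad N^{-2}\le\rho.\tag{3}$$

**Lemma 3.** *Let $d\ge1$. If $\deg f\le d$ and $\rho\le1/(4d^5)$, then $\|Tf\|_\rho\le\frac34\|f\|_\rho$.*

*Proof.* Since the norm is a weighted $\ell^1$ norm, it suffices to treat a single nonempty list $s$. Let $p\ge1$ be the length of its first word. We show that each of the three parts of $Ts$ has norm at most $w(s)/4$.

*Split.* There is no term if $p=1$. Otherwise the factor $w_p$ of $w(s)$ is replaced, in total, by at most
$$\sum_{e=0}^{p-2}w_e\,w_{p-2-e}=R^{p-2}C_{p-1}\le\frac{w_p}4.$$
Here we used the Catalan recursion and $R\ge2$.

*Attach.* There are at most $nD$ terms. By (2), each has norm at most $\eta(4R)^Dw(s)=w(s)/(4nD)$.

*Merge.* There are at most $d$ terms. Merging with a word of length $p'\ge1$ replaces $w_pw_{p'}$ by
$$w_{p+p'-2}\le(4R)^{p+p'}\le(p+1)^2(p'+1)^2\,w_pw_{p'}\le d^4\,w_pw_{p'},$$
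by (2) and $p+p'\le d$. The total is at most $\rho d^5w(s)\le w(s)/4$. ∎

## 4. Summing the series

Let $\mathbb C[z][[t]]$ be the ring of formal series in $t$ whose coefficients are polynomials in $z$.

**Proposition 4.** *For every list $s$, the sum*
$$\Phi(t,z)=\sum_{j\ge0}\pi T^js=\sum_{h\ge0}\Phi_h(t)\,z^h$$
*defines an element of $\mathbb C[z][[t]]$ with the following properties.*

(a) *For every $N$, $\langle s\rangle_N=\Phi(t,N^{-2})$ in $\mathbb C[[t]]$.*

(b) *Each power series $\Phi_h$ converges absolutely for $|t|\le\eta$.*

(c) *For every $g$, $\ \mathbb E_ts=\sum_{h\le g}\Phi_h(t)N^{-2h}+O(N^{-2g-2})$ uniformly in $t\in\mathcal B$.*

*Proof.* Write $\pi T^js=\sum_h\varphi_{jh}(t)z^h$. Iterating Lemma 2 gives, for every $J$,
$$\mathbb E_ts=\sum_{j<J}\sum_h\varphi_{jh}(t)N^{-2h}+\mathbb E_t[T^Js],\tag{4}$$
and the same identity holds for $\langle\cdot\rangle_N$.

(a) A term of $T^js$ of total degree $\nu$ in $t$ comes from $\nu$ attachments and $j-\nu$ splits or merges. Hence $0\le\deg s+\nu D-2(j-\nu)$. So the lowest power of $t$ in $T^js$ tends to infinity with $j$. Each $t^k$ therefore occurs in only finitely many $T^js$. This shows that $\Phi\in\mathbb C[z][[t]]$, and (a) follows by letting $J\to\infty$ in the formal version of (4).

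(b) Put
$$d_j=1+\deg s+jD,\qquad\rho_j=\frac1{4d_j^5},\qquad b_j=\Big(\frac34\Big)^jw(s).$$
All of $s,Ts,\dots,T^js$ have degree at most $d_j$. Applying Lemma 3 $j$ times with $\rho=\rho_j$ gives
$$\sum_h\|\varphi_{jh}\|\,\rho_j^h\ \le\ \|T^js\|_{\rho_j}\ \le\ b_j,\tag{5}$$
where $\|\sum_k\lambda_kt^k\|=\sum_k|\lambda_k|\eta^{k_1+\dots+k_n}$. Now $b_j$ decays exponentially in $j$, while $1/\rho_j$ grows polynomially. So for every $h$,
$$\|\Phi_h\|\le\sum_jb_j\rho_j^{-h}<\infty.$$

(c) Take $J=\lfloor N^{1/3}\rfloor$. For large $N$ we have $4d_J^5\le N^2$. Then $d_J\le N$, and $N^{-2}\le\rho_j$ for all $j\le J$.

By (4), the difference $\mathbb E_ts-\sum_{h\le g}\Phi_h(t)N^{-2h}$ consists of three parts:

- the remainder $\mathbb E_t[T^Js]$;
- the terms $\varphi_{jh}(t)N^{-2h}$ with $j<J$ and $h>g$, for which $N^{-2h}\le N^{-2g-2}\rho_j^{\,h-g-1}$;
- the terms $-\varphi_{jh}(t)N^{-2h}$ with $j\ge J$ and $h\le g$, for which $N^{-2h}\le1\le\rho_j^{\,h-g}$.

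By (3) and (5), its absolute value is at most
$$b_J+N^{-2g-2}\sum_{j\ge0}b_j\rho_j^{-g-1}+\sum_{j\ge J}b_j\rho_j^{-g}.$$
This bound does not depend on $t$. The middle series converges. The other two terms are exponentially small in $J$, hence smaller than any power of $1/N$. ∎

## 5. Proof of the theorem

It remains to identify the coefficients. We use the classical Gaussian computation [tH, BIPZ, Z], and include its proof.

**Lemma 5.** *For words $Q_1,\dots,Q_v$ with $v\ge1$,*
$$\kappa_0(N\operatorname{Tr}Q_1,\dots,N\operatorname{Tr}Q_v)=\sum N^{2-2\,\mathrm{genus}},$$
*where the finite sum runs over the maps on stars of types $Q_1,\dots,Q_v$.*

*Proof.* Let $\gamma$ send each half-edge $e$ to the next one on its star, and let $i(e)$ be its colour. Then
$$\prod_r\operatorname{Tr}Q_r=\sum_x\prod_e(X_{i(e)})_{x(e),\,x(\gamma e)},$$
where $x$ assigns an index in $\{1,\dots,N\}$ to each half-edge. An empty word contributes an extra factor $N$, which accounts for its one face.

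Apply Wick's formula, with $\mathbb E_0[(X_i)_{xy}(X_{i'})_{x'y'}]=\delta_{ii'}\delta_{xy'}\delta_{yx'}/N$. It gives a sum over colour-preserving pairings $\sigma$ of the half-edges. Each pair contributes $1/N$, and $x$ must be constant on the cycles of $\gamma\sigma$, which are the faces. Therefore
$$\mathbb E_0\prod_rN\operatorname{Tr}Q_r=\sum_\sigma N^{\mathsf v-\mathsf e+\mathsf f}=\sum_\sigma\ \prod_{\text{components}}N^{2-2\,\mathrm{genus}}.$$
Group the pairings by the partition of the stars into connected components. The result is the moment–cumulant relation, which determines the cumulants uniquely. ∎

**The case $\ell\ge1$.** The cumulant $\kappa_t(\operatorname{tr}P_1,\dots,\operatorname{tr}P_\ell)$ is a fixed polynomial in the moments $\mathbb E_ts$ of the sublists $s$ of $\mathbf P$. Let
$$\Psi=\sum_h\Psi_h(t)z^h\in\mathbb C[z][[t]]$$
be the same polynomial in their series $\Phi$. Properties (a)–(c) are preserved by sums and products. So each $\Psi_h$ converges absolutely for $|t|\le\eta$, and uniformly on $\mathcal B$,
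$$\kappa_t(\operatorname{tr}P_1,\dots,\operatorname{tr}P_\ell)=\sum_{h\le g+\ell-1}\Psi_h(t)N^{-2h}+O(N^{-2g-2\ell}).\tag{6}$$

By (a), $\Psi(t,N^{-2})$ is the corresponding cumulant for $\langle\cdot\rangle_N$. Equivalently, $N^{2\ell}\Psi(t,N^{-2})$ is the coefficient of $u_1\cdots u_\ell$ in the formal series
$$\log\mathbb E_0\exp\Big(\sum_ru_r\,N\operatorname{Tr}P_r-\sum_at_a\,N\operatorname{Tr}q_a\Big).$$
This is the generating series of the Gaussian cumulants, so Lemma 5 gives
$$\Psi(t,N^{-2})=\sum_k\frac{(-t)^k}{k!}\sum_h\mathcal M_h^k(\mathbf P)\,N^{-2(h+\ell-1)}.$$
On each side, the coefficient of $t^k$ is a fixed polynomial evaluated at $N^{-2}$. The two polynomials agree for all $N$, so they are equal. Hence
$$\Psi(t,z)=z^{\ell-1}\sum_{h\ge0}M_h(\mathbf P;t)\,z^h.$$
In particular $M_h(\mathbf P;t)=\Psi_{h+\ell-1}(t)$ converges absolutely for $|t|\le\eta$. Multiplying (6) by $N^{2\ell-2}$ proves the theorem for $\ell\ge1$.

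**The case $\ell=0$.** The set $\mathcal B$ is convex, and it contains $0$ because $c\le1$. So $ut\in\mathcal B$ whenever $t\in\mathcal B$ and $0\le u\le1$. Differentiating $\log Z_N(ut)$ in $u$ gives
$$F_N(t)=-\sum_at_a\int_0^1W_N(q_a;ut)\,du.\tag{7}$$
Differentiation under the integral is justified by the bound $e^{-uN\operatorname{Tr}V_t}\le1+e^{-N\operatorname{Tr}V_t}$.

Likewise, (1) and $F^h(0)=0$ give, coefficient by coefficient,
$$F^h(t)=-\sum_at_a\int_0^1M_h(q_a;ut)\,du.$$
So $F^h$ converges absolutely for $|t|\le\eta$. Inserting the uniform expansion for $\ell=1$ into (7) yields
$$F_N(t)=\sum_{h=0}^g\frac{F^h(t)}{N^{2h}}+O(N^{-2g-2}),$$
uniformly on $\mathcal B$. ∎
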